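# MINIMAX ESTIMATION OF WIGNER FUNCTIONS AND FIDELITIES IN NOISY HOMODYNE TOMOGRAPHY OF MANY MODES

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown state of $m$ modes of light is observed $n$ times by homodyne detectors of efficiency $\eta$. We determine how the difficulty of this problem depends on $m$. Over states with at most $E$ photons on average, the minimax error for the normalized Wigner function at a point has the exact order
$$\min\Big\{1,\ \frac{E}{\log n}+\frac{E\sqrt m}{(\log n)^{3/2}}\Big\},$$
and no adaptive or collective Gaussian measurement does better.

With no assumption on the state, we show that $\exp(O(m^{1/3}))$ observations estimate, to any fixed accuracy, the fidelity with the ground state of any gapped local Hamiltonian with boundedly many photons per mode. This holds at every efficiency. With heterodyne detection it extends to the image of such a state under an interferometer. For boson sampling states and $\eta<1$, the exponent $1/3$ cannot be improved by any measurement of the lossy light.

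## 1. Introduction

Homodyne detection is the standard way of observing a quantum state of light. Butucea, Guţă and Artiles [7] determined how accurately it recovers the Wigner function of a single mode when the detectors miss some of the photons. Later work treated the density matrix [1, 4] and the uniform norm [16]. The purpose of such measurements is to check that a source produces the intended state. Sources such as boson samplers now have many modes, and the main statistical question is how the sample size $n$ must grow with their number $m$.

The usual estimators multiply one kernel per mode, and their variance bounds are exponential in $m$ [5, 13]. Fidelity witnesses [2, 8] can be estimated with polynomially many samples, but they give only a lower bound on the fidelity. The witness of [8] is guaranteed to be positive only when the fidelity exceeds $1-1/m$. Relaxing this to $1-k/m$ has a cost exponential in $k$ in [21]. In the other direction, Arulandu et al. [3] recently proved that Gaussian measurements need $\exp(\Omega(m^{1/3}))$ copies for agnostic learning of Gaussian states. They use two states with close Wigner functions and different vacuum probabilities. To our knowledge, no subexponential upper bound was available for the Wigner function or for the fidelity of a general state.

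This paper closes the gap between these bounds. The quantity that governs the problem is
$$K=K_{n,m}=\min\Big\{\log n,\ \frac{(\log n)^{3/2}}{\sqrt m}\Big\}.\tag{1}$$
It is the number of photons that the experiment can resolve. We obtain matching bounds for the Wigner function, for its Gaussian smoothings, and for fidelities with coherent states and boson sampling states. The upper bound for fidelities extends to all gapped local ground states. None of the results needs the condition $\eta>1/2$ required by the classical pattern functions [9].

The scale $\exp(m^{1/3}\log^{2/3}(1/\varepsilon))$ was found for noisy population recovery on the hypercube by Polyanskiy, Suresh and Wu [19] and by De, O'Donnell and Servedio [10]. Flammia and O'Donnell [12] brought population recovery into quantum estimation. From this literature we take the idea of estimating a generating function near one point and extrapolating it. The comparison of Gaussian protocols through Wigner functions comes from [18, 22] and is used in [3], whose argument covers the fixed-accuracy case of Theorem 5(a) below.

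There are three new ingredients. The first is a variance bound of order $\exp(Cmt^2)$, valid for all entangled states and for noncommuting Hamiltonians. The second is an analytic continuation that removes the restriction on $\eta$. The third is a pair of hypotheses that is least favorable at every resolution, down to the Wigner function itself.

Section 2 describes the model and Section 3 states the results. Section 4 discusses computation. Upper bounds are proved in Section 5 and lower bounds in Section 6.

## 2. Physical background of multimode tomography

The facts recalled here can be found in [15].

### 2.1. States and Wigner functions

A state $\rho$ is a positive operator of trace one on $L^2(\mathbb R)^{\otimes m}$. Mode $j$ has quadratures $\mathbf Q_j,\mathbf P_j$ with $[\mathbf Q_j,\mathbf P_j]=i$, and Fock basis $|0\rangle,|1\rangle,\dots$. The Wigner function $W_\rho$ on $\mathbb R^{2m}$ has Fourier transform
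$$\widetilde W_\rho(u,v)=\operatorname{Tr}\big(\rho\, e^{i\sum_j(u_j\mathbf Q_j+v_j\mathbf P_j)}\big).$$
For $z=(z_j)_{j\le m}$ with $z_j=(q_j,p_j)$, put
$$\mathbf N_z=\tfrac12\sum_j\big((\mathbf Q_j-q_j)^2+(\mathbf P_j-p_j)^2-1\big).$$
Its spectrum is $\{0,1,\dots\}$, and $\mathbf N=\mathbf N_0$ is the total photon number. For $\operatorname{Re}w>0$,
$$\int W_\rho(z)e^{-w|z|^2}dz=(1+w)^{-m}\operatorname{Tr}\Big(\rho\Big(\frac{1-w}{1+w}\Big)^{\mathbf N}\Big).\tag{2}$$

For $0\le h\le1/2$ define
$$\theta_h(\rho)=\operatorname{Tr}(\rho\,x^{\mathbf N_z}),\qquad x=\frac{2h-1}{2h+1}\in[-1,0].$$
Then $\theta_0=\pi^mW_\rho(z)$. For $h>0$, $\theta_h$ is $(\pi(1+2h))^m$ times the value at $z$ of the convolution of $W_\rho$ with the $N(0,hI)$ density. In particular $\theta_{1/2}$ is the normalized Husimi function, that is, the fidelity with the coherent state at $z$. All these functionals lie in $[-1,1]$.

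### 2.2. Noisy observations

In each run, independent phases $\Phi_j$ are drawn uniformly from $[0,2\pi)$. The commuting observables $\mathbf Q_j\cos\Phi_j+\mathbf P_j\sin\Phi_j$ are then measured, with results $X_j$. We observe the phases and
$$Y_j=X_j+\sqrt{2\gamma}\,\xi_j,\qquad \gamma=\frac{1-\eta}{4\eta},\qquad j\le m,$$
where the $\xi_j$ are independent standard Gaussians and $\eta$ is known. For $m=1$ this is the model of [7] after rescaling. The $n$ runs are independent.

A bounded function $\zeta(y,\phi)$ determines a bounded single-mode operator $O[\zeta]$, and for every state, entangled or not,
$$\mathbb E\prod_j\zeta_j(Y_j,\Phi_j)=\operatorname{Tr}\Big(\rho\bigotimes_jO[\zeta_j]\Big).\tag{3}$$

An inefficient detector is an ideal one preceded by the loss channel $\mathcal L$. This channel maps coherent states to coherent states, commutes with interferometers, and keeps each photon with probability $\eta$. Thus
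$$\operatorname{Tr}(\mathcal L(\rho)u^{\mathbf N})=\operatorname{Tr}\big(\rho(1-\eta+\eta u)^{\mathbf N}\big).\tag{4}$$
Heterodyne detection returns, after rescaling, a sample from the convolution of $W_\rho$ with the $N(0,\sigma^2I)$ density, where $\sigma^2=(2-\eta)/(2\eta)$.

### 2.3. Other measurements

We call a measurement of $\mathcal L(\rho)^{\otimes n}$ a *Gaussian protocol* if its outcome law is obtained by integrating a fixed Markov kernel against the Wigner function of the input, whenever that function is integrable. This covers every circuit of Gaussian unitaries, Gaussian ancillas, homodyne or heterodyne detections and classical feed-forward, acting jointly on all copies [18, 22]. In particular it covers every adaptive choice of phases.

## 3. Statistical procedure and results

For a functional $\theta$ and a class of states, let
$$R_n^{\rm hom}=\inf_{\hat\theta}\sup_\rho\big(\mathbb E|\hat\theta-\theta(\rho)|^2\big)^{1/2}$$
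for the data of Section 2.2. Define $R_n^{\rm G}$ and $R_n^{\rm all}$ by also minimizing over Gaussian protocols and over all measurements of $\mathcal L(\rho)^{\otimes n}$, respectively. Then $R_n^{\rm all}\le R_n^{\rm G}\le R_n^{\rm hom}$. Write $n^{\bullet}(\varepsilon)$ for the least $n$ with $R_n^\bullet\le\varepsilon$.

Unless stated otherwise, $0<\eta<1$, $n\ge2$ and $m\ge1$. The positive constants $c,C,\varepsilon_0$ may depend on $\eta$, but never on $m$ or $n$.

*Estimation method.* Let $v=1/(2\eta)$. For $0<t\le\eta$ put
$$f(y)=\int_0^\infty\cos(uy)\,ue^{-u^2/2}du,\qquad f_t(y)=\frac1{1-tv}\,f\Big(y\sqrt{\frac t{1-tv}}\Big).$$
Given an integer $d\ge1$ and $0<a\le\eta/2$, take the nodes $t_i=ia/(2d)$ and $x_i=1-t_i$ for $i\le2d$. Let $B_1$ and $B_2$ be the products of $(u-x_i)/(1-x_iu)$ over odd and over even $i$. For $-1<x<0$ set
$$D_s(u)=\frac{uB_s(u)-xB_s(x)}{u-x},\qquad A(u)=\frac{D_1(u)D_2(u)}{D_1(1/x)D_2(1/x)}.$$
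The rational function $A$ has simple poles at the points $1/x_i$, is bounded at infinity, and equals $1$ at $1/x$. There are therefore real weights $c_i$ such that
$$\frac{1-A(u)}{1-xu}=\sum_{i=1}^{2d}\frac{c_i}{1-x_iu}.\tag{5}$$
For $x=-1$ and $x=0$ we use the limiting weights. Our estimator is
$$\hat\theta_h=\frac1n\sum_{\ell=1}^n\sum_{i=1}^{2d}c_i\prod_{j=1}^mf_{t_i}\big(Y_{\ell j}-q_j\cos\Phi_{\ell j}-p_j\sin\Phi_{\ell j}\big).\tag{6}$$

### 3.1. Pointwise estimation

**Proposition 1.** *Let $\kappa=1+x$. For every state,*
$$|\mathbb E\hat\theta_h-\theta_h|\le\frac{2\kappa}{e^{\kappa da/2}-1}\operatorname{Tr}\big(\rho\min\{\mathbf N_z+1,\kappa^{-1}\}\big),\qquad \operatorname{Var}\hat\theta_h\le\frac1n\,e^{Cd+Cma^2/\eta^2}.$$
*Here $C$ is universal, and the fraction is read as $4/(da)$ when $\kappa=0$.*

We choose $d=\lfloor c\log n\rfloor$ with a small universal $c$, and $a=\frac\eta2\min\{1,\sqrt{d/m}\}$. We then project (6) onto $[-1,1]$, taking the estimate $0$ if $d=0$. This choice uses no information about the state, and it attains the upper bounds in the next two theorems.

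**Theorem 1.** *Let $E\ge1$. For estimating $\pi^mW_\rho(z)$ over the states with $\operatorname{Tr}(\rho\mathbf N_z)\le E$,*
$$c\min\{1,E/K\}\le R_n^{\rm G}\le R_n^{\rm hom}\le C\min\{1,E/K\}.$$

Consistent estimation is thus possible exactly when $\log n\gg E+(mE^2)^{1/3}$. After any Gaussian smoothing, the energy constraint can be dropped.

**Theorem 2.** *Let $0<h\le1/2$. For estimating $\theta_h$ over all states,*
$$c\,e^{-ChK}\le R_n^{\rm G}\le R_n^{\rm hom}\le C\,e^{-chK},$$
*with constants independent of $h$.*

The authors of [7] motivate their smoothness classes by the condition $\operatorname{Tr}(\rho\exp(\beta\mathbf N^{r/2}))<\infty$. For many modes these conditions fall into two sharply different groups.

**Theorem 3.** *Fix $\beta>0$, $M>1$ and $0<r\le2$. Consider estimating $\pi^mW_\rho(0)$ over the states with $\operatorname{Tr}(\rho\exp(\beta\mathbf N^{r/2}))\le M$. Constants may depend on $\beta,M,r$, and $C$ also on $\varepsilon$.*

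*(a) If $r\ge1$, then $n^{\rm hom}(\varepsilon)\le Cm^C$ for every $\varepsilon>0$.*

*(b) If $r<1$ and $\varepsilon<\varepsilon_0$, then $\exp(m^{1/3})\le n^{\rm G}(\varepsilon)\le n^{\rm hom}(\varepsilon)\le\exp(Cm^{1/3})$.*

### 3.2. Estimation of fidelities

Fix integers $k,D\ge1$ and a number $0<g\le1$. Let $V$ be the span of $|0\rangle,\dots,|k\rangle$. Consider a Hamiltonian $H=\sum_Xh_X$ on $V^{\otimes m}$ whose terms are self-adjoint and of norm at most one. Assume that

- each term acts on at most $D$ modes;
- each mode occurs in at most $D$ terms;
- the lowest eigenvalue $e_0$ is separated from the rest of the spectrum by at least $g$.

Let $P$ be the projection onto the lowest eigenspace, extended by zero outside $V^{\otimes m}$. If $P$ has rank one, $\operatorname{Tr}(\rho P)$ is the fidelity with the ground state. Product states, outputs of constant-depth circuits and graph states of bounded degree are examples, and for these the $h_X$ can be taken to be commuting projections. The unknown state need not be supported on $V^{\otimes m}$.

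**Theorem 4.** *Let $0<\eta\le1$, $0<\varepsilon\le1/3$ and $\lambda=\log(1/\varepsilon)$. Put $\Lambda=\lambda$ if the $h_X$ are commuting projections, and $\Lambda=\lambda^2$ otherwise. For estimating $\operatorname{Tr}(\rho P)$ over all states,*
$$\log n^{\rm hom}(\varepsilon)\le C\big(m^{1/3}\Lambda^{2/3}+\Lambda\big),\qquad C=C(\eta,k,D,g).$$
*The same bound holds for estimating $\operatorname{Tr}(\rho\,UPU^*)$ from heterodyne data, for any Gaussian unitary $U$. In that case $C$ also depends on a bound for the norm of the symplectic matrix of $U$.*

Interferometers have symplectic matrices of norm one. The theorem therefore covers boson sampling, as well as Gaussian boson sampling and Gaussian cluster states with bounded squeezing.

**Theorem 5.** *Let $\varepsilon<\varepsilon_0$ and $\lambda=\log(1/\varepsilon)$, and let the unknown state be arbitrary.*

*(a) For the fidelity with a coherent state, $\log n^{\rm G}(\varepsilon)\ge c(m^{1/3}\lambda^{2/3}+\lambda)$.*

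*(b) For the fidelity with $U|1\rangle^{\otimes m}$, where $U$ is any interferometer, $\log n^{\rm all}(\varepsilon)\ge c(m^{1/3}\lambda^{2/3}+\lambda)$.*

*Both bounds match the upper bounds of Theorems 2 and 4.*

**Remarks.** It is asked in [7] whether specially designed phases can improve on uniform ones. In Theorems 1–3 they can at most change the constants, even if they are chosen adaptively. For the targets of Theorem 5(b), lossy photon counters and quantum memories can at most change the constant in the exponent.

All upper bounds hold for $\eta=1$. So do the lower bounds of Theorems 1 and 2, as long as $\log n\le cm$. We do not identify sharp constants. Nor do we know whether $\lambda^2$ is necessary for general gapped Hamiltonians.

## 4. Practical implementation

The weights in (5) are residues of an explicit rational function. The kernel is $f(y)=1-\sqrt2\,y\operatorname{Daw}(y/\sqrt2)$, where Daw is Dawson's integral. Computing (6) therefore takes $O(nm\log n)$ evaluations of one special function.

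The measurements do not depend on the target. By taking medians of independent estimates, one data set serves for $J$ targets simultaneously, with high probability, at the cost of a factor $O(\log J)$. At fixed accuracy, $\exp(O(m^{1/3}))$ observations thus suffice for any $\exp(m^{O(1)})$ targets. For instance, they give all the probabilities of photon patterns in $\{0,\dots,k\}^m$.

Theorem 4 bounds the number of observations and makes no claim about computing time. We have not optimized the constants or run simulations.

## 5. Proofs of upper bounds

### 5.1. The Wigner function

Subtracting $q_j\cos\Phi_j+p_j\sin\Phi_j$ from the data displaces the state, so we may take $z=0$.

**Lemma 1.** *For $0<t\le\eta$ and every state, $\prod_jf_t(Y_j)$ has mean $\operatorname{Tr}(\rho(1-t)^{\mathbf N})$ and second moment at most $\exp(Cmt^2/\eta^2)$, with $C$ universal.*

*Proof.* Because the phase is uniform, $O[f_t]$ and $O[f_t^2]$ are diagonal in the Fock basis. By (3), it is enough to consider one mode in the state $|l\rangle$. There $\mathbb E\cos(uY)=L_l(u^2/2)e^{-vu^2/2}$, where $L_l$ is the Laguerre polynomial. Since
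$$f_t(y)=\int_0^\infty\cos(uy)\,\frac ut\,e^{-u^2(1/t-v)/2}du,$$
we get $\mathbb Ef_t(Y)=t^{-1}\int_0^\infty L_l(s)e^{-s/t}ds=(1-t)^l$.

The function $f$ satisfies $f(y)=1-y^2+O(y^4)$ at zero and $|f|<1$ elsewhere, and it vanishes at infinity. Hence $1-f(y)^2\ge2y^2/(1+C_1y^2)$ for a universal $C_1$.

Put $S=tY^2/(1-tv)$. We have $\mathbb EY^2=l+v$. Also $\mathbb EY^4\le3(l+v)^2$, because $\mathbb EX^4=\frac34(2l^2+2l+1)\le3(\mathbb EX^2)^2$ and the noise is Gaussian. The Cauchy–Schwarz inequality and $\mathbb ES\ge tv$ give
$$\mathbb E\frac S{1+C_1S}\ge\frac{(\mathbb ES)^2}{\mathbb ES+C_1\mathbb ES^2}\ge\frac{\mathbb ES}{1+3C_1\mathbb ES}\ge tv-3C_1(tv)^2.$$
As $tv\le1/2$, it follows that
$$\mathbb Ef_t(Y)^2\le\frac{1-2tv+6C_1(tv)^2}{(1-tv)^2}\le1+24C_1(tv)^2.\qquad\square$$

**Lemma 2.** *Let $0<a\le1/2$. The weights (5) satisfy $\sum_i|c_i|\le C^d$ with $C$ universal, and for all integers $l\ge0$,*
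$$\Big|x^l-\sum_ic_ix_i^l\Big|\le\frac{2\kappa}{e^{\kappa da/2}-1}\min\{l+1,\kappa^{-1}\}.$$

*Proof.* By continuity we may assume $-1<x<0$. By (5), the difference on the left is $\sum_{j\le l}A_jx^{l-j}$, where the $A_j$ are the Taylor coefficients of $A$. It suffices to bound $\sup_j|A_j|$ by the displayed fraction.

Write $b_s=xB_s(x)$, and use norms for normalized measure on the unit circle, where $|uB_s(u)|=1$. The Poisson formula and the identity $B_s(1/x)=1/B_s(x)$ give
$$\|D_s\|_2^2=\frac{1-b_s^2}{1-x^2},\qquad D_s(1/x)=\frac{1-b_s^2}{B_s(x)(1-x^2)}.$$
Each factor of $B_s(x)$ has modulus $1-\kappa t_i/(1+|x|x_i)\le e^{-\kappa t_i/2}$. The odd nodes $t_i$ and the even nodes each sum to at least $da/2$. So $B_s(x)^2\le e^{-\kappa da/2}$, and
$$\frac{\|D_s\|_2^2}{D_s(1/x)^2}=\frac{B_s(x)^2(1-x^2)}{1-b_s^2}\le\frac{2\kappa}{e^{\kappa da/2}-1}.$$
The bound on $|A_j|\le\|A\|_1$ now follows from Cauchy–Schwarz.

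For the weights, note that $|D_s(1/x)|\ge1$. At $u=1/x_i\in[1,2]$ we have $|u-x|\ge1$ and $|1-xu|\ge1$. Taking residues in (5) gives
$$|c_i|\le C\prod_{j\ne i}\frac{1-x_ix_j}{|x_i-x_j|}\le C\prod_{j\ne i}\frac{i+j}{|i-j|}=\frac C2\,\frac{(2d+i)!}{i!\,i!\,(2d-i)!}\le C\,3^{4d}.\qquad\square$$

*Proof of Proposition 1 and of the upper bounds in Theorems 1 and 2.* The proposition follows from the two lemmas and Minkowski's inequality. With our choice of $d$ and $a$, the standard deviation is at most $n^{-1/4}$, and $da\ge cK$ whenever $d\ge1$.

For $h=0$ the bias is at most $4(E+1)/(da)$. For $h>0$ we have $\kappa\ge2h$, so the bias is at most $2/(e^{hda}-1)$. The claims follow because $K\le\log n$ and the projected estimator has error at most $2$. If $d=0$, then $K$ is bounded and the claims are trivial. $\square$

*Proof of the upper bounds in Theorem 3.* The class has bounded mean photon number, so the upper bound in (b) follows from Theorem 1.

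For (a) we may take $r=1$. Bernstein's approximation theorem [17] states that every continuous $F$ with $F(y)e^{-\beta|y|}\to0$ at infinity is a limit of polynomials in the norm $\sup_y|F(y)|e^{-\beta|y|}$. Apply it to $\cos(\pi y^2)$ and take even parts. This gives a polynomial $p$, of some degree $s$, with
$$|p(l)-(-1)^l|\le\frac{\varepsilon}{4M}e^{\beta\sqrt l}\qquad(l\ge0).$$

Let $l_t=(1-(1-t)^l)/t$. Since $0\le l-l_t\le tl^2/2$, we have $|p(l_t)-p(l)|\le Ct(1+l)^{s+1}$. Take $t=t_\varepsilon/\sqrt m$ with $t_\varepsilon$ so small that $st\le\eta$ and this error has expectation at most $\varepsilon/4$ on the class.

Now $p(l_t)$ is a combination of $(1-t)^{il}$, $0\le i\le s$, with coefficients $O(t^{-s})$. By Lemma 1, each of these terms has an unbiased estimator with bounded second moment. The resulting estimator has bias at most $\varepsilon/2$ and variance at most $Cm^s/n$. $\square$

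### 5.2. Ground states

The next lemma extends the variance bound of Lemma 1 to noncommuting terms. Its proof uses the high-temperature cluster expansion; see [14].

**Lemma 3.** *Let $\mathcal A$ be a finite-dimensional $C^*$-algebra, and let $\Gamma$ be a unital linear map from $\mathcal A$ to the bounded operators on a Hilbert space. Let $H=\sum_Xh_X\in\mathcal A^{\otimes m}$ have terms of norm at most $J$. Suppose that each term acts on at most $D$ sites and each site occurs in at most $D$ terms. If $\operatorname{Re}\Gamma^{\otimes m}(H)\ge e$, then*
$$\|\Gamma^{\otimes m}(\exp(-\tau H))\|\le\exp(-\tau e+Cm\tau^2),\qquad0\le\tau\le\tau_0,$$
*where $C$ and $\tau_0>0$ depend only on $\mathcal A,J,D$ and a bound for $\|\Gamma\|$.*

*Proof.* We write $\Gamma$ also for its tensor powers. Expansion in a product basis shows that $\Gamma$ has norm at most $b^s$ on operators supported on $s$ sites, for a constant $b$. Being unital, it is multiplicative on operators with disjoint supports.

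For a set $\mathcal S$ of terms, let $H_{\mathcal S}$ be their sum. Put $M_{\mathcal S}(\tau)=\Gamma(\exp(-\tau H_{\mathcal S}))$, and let $e_{\mathcal S}$ be the bottom of the spectrum of $\operatorname{Re}\Gamma(H_{\mathcal S})$. We prove by induction on $|\mathcal S|$ that
$$\|M_{\mathcal S}(\tau)\|\le\Psi(\tau):=\exp(-\tau e_{\mathcal S}+C_0|\mathcal S|\tau^2).$$
This is clear for the empty set, and it implies the lemma since there are at most $Dm$ terms.

Differentiation gives $M_{\mathcal S}'=-\Gamma(H_{\mathcal S})M_{\mathcal S}-\sum_{X\in\mathcal S}R_X$, where
$$R_X=\Gamma(h_X\exp(-\tau H_{\mathcal S}))-\Gamma(h_X)M_{\mathcal S}.$$
For $\mathcal T\subset\mathcal S$, let $w(\mathcal T)$ be the sum of the words in the Taylor series of $\exp(-\tau H_{\mathcal S})$ that use exactly the terms in $\mathcal T$. Then $\|w(\mathcal T)\|\le(\exp(\tau J)-1)^{|\mathcal T|}$, and $w$ factorizes over sets with disjoint supports.

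Group the sets $\mathcal T$ according to the subset $\mathcal C$ of their terms that are linked to $X$ by chains of overlapping terms of $\mathcal T$. Let $\mathcal S_{\mathcal C}$ consist of the terms of $\mathcal S$ that overlap neither $X$ nor any member of $\mathcal C$. Summing over $\mathcal T\setminus\mathcal C\subset\mathcal S_{\mathcal C}$ gives
$$R_X=\sum_{\mathcal C}\big[\Gamma(h_Xw(\mathcal C))-\Gamma(h_X)\Gamma(w(\mathcal C))\big]M_{\mathcal S_{\mathcal C}}.$$

The bracket vanishes for $\mathcal C=\varnothing$. For $j\ge1$ there are at most $C^j$ sets $\mathcal C$ of size $j$, since $\mathcal C\cup\{X\}$ is connected in a graph of bounded degree. For each of them the bracket has norm at most $(C\tau)^j$.

The set $\mathcal S_{\mathcal C}$ omits $X$, and it omits at most $D^2(j+1)$ terms in all. So $e_{\mathcal S_{\mathcal C}}\ge e_{\mathcal S}-Cj$, and the induction hypothesis gives $\|M_{\mathcal S_{\mathcal C}}\|\le\exp(Cj\tau)\Psi$. For small $\tau_0$, summing over $j$ yields $\|R_X(\tau)\|\le C_1\tau\Psi(\tau)$. Neither $\tau_0$ nor $C_1$ depends on $C_0$.

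Finally, $\|\exp(-s\Gamma(H_{\mathcal S}))\|\le\exp(-se_{\mathcal S})$ for $s\ge0$. Duhamel's formula therefore gives
$$\exp(\tau e_{\mathcal S})\|M_{\mathcal S}(\tau)\|\le1+C_1|\mathcal S|\int_0^\tau s\exp(C_0|\mathcal S|s^2)\,ds.$$
With $C_0=C_1/2$ the right side equals $\exp(C_0|\mathcal S|\tau^2)$, which closes the induction. $\square$

*Proof of Theorem 4.* For $\eta\le1/2$ the pattern-function integral for $|i\rangle\langle j|$ diverges. We therefore deform these operators into ones that have bounded estimators, and return by analytic continuation.

**Step 1: the deformation.** Let $Q$ be the projection onto $V^\perp$ in one mode. Let $\mathcal A$ be the algebra spanned by $Q$ and the $|i\rangle\langle j|$ with $i,j\le k$. With $\mathbf a$ the annihilation operator and $\mathbf N$ the photon number of that mode, put
$$E_{ij}=\frac1{\sqrt{i!\,j!}}\,(\mathbf a^*)^i\prod_{s=1}^k\Big(1-\frac{\mathbf N}s\Big)\,\mathbf a^j.$$
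The operator $E_{ij}$ sends $|j\rangle$ to $|i\rangle$ and annihilates every other $|l\rangle$ with $l\le j+k$. It therefore commutes with $Q$ and equals $|i\rangle\langle j|$ on $V$.

For complex $t$ with $|1-t|<1$, let $\Pi_t$ be the diagonal operator with entries
$$\Pi_t(l)=\sum_{s\le\min(k,l)}\binom ls t^s(1-t)^{l-s}.$$
For real $t\le1$ this is $\mathbb P(\operatorname{Bin}(l,t)\le k)$. Define a linear map on $\mathcal A$ by
$$\Gamma_t(1)=1,\qquad\Gamma_t(Q)=1-\Pi_t,\qquad\Gamma_t(|i\rangle\langle j|)=\tfrac12(E_{ij}\Pi_t+\Pi_tE_{ij})\quad\text{for }(i,j)\ne(0,0).$$
Each $\Gamma_t(A)$ is bounded, is analytic in $t$, commutes with $Q$, and agrees with $A$ on $V$. The map $\Gamma_1$ is the inclusion, and $\Gamma_t$ preserves adjoints for real $t$.

For real $t\in[\eta/4,1]$ and $l>k$ we have $1-\Pi_t(l)\ge(\eta/4)^{k+1}$. By continuity there is a bounded convex open neighborhood $\Omega\subset\mathbb C$ of $[\eta/4,1]$ on which $\|\Gamma_t\|\le C$ and $\operatorname{Re}(1-\Pi_t)\ge c_0Q$, with $c_0>0$.

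Extend each $h_X$ by zero on the modes where it acts, and set
$$\widehat H=\sum_Xh_X+J\sum_jQ_j-e_0\in\mathcal A^{\otimes m}.$$
The operator $\Gamma_t^{\otimes m}(\widehat H)$ commutes with all the $Q_j$. Consider the subspace where $Q_j=1$ exactly for $j\in S$. The terms that do not meet $S$ are unchanged there, and their sum is at least $e_0-D|S|$. The other terms $h_X$ contribute at most $C|S|$ in norm. So, for a sufficiently large integer $J$ independent of $m$,
$$\operatorname{Re}\Gamma_t^{\otimes m}(\widehat H)\ge(Jc_0-D-C)|S|\ge|S|\ge0\qquad(t\in\Omega).\tag{7}$$
Taking $t=1$ shows that $\widehat H$ has kernel projection $P$ and no other spectrum below $g$. In the commuting case its spectrum consists of integers.

Put $F_\tau(t)=\operatorname{Tr}(\rho\,\Gamma_t^{\otimes m}(e^{-\tau\widehat H}))$. By (7) and Lemma 3, applied to $\widehat H+e_0$,
$$|F_\tau(t)|\le e^{Cm\tau^2}\qquad(t\in\Omega,\ 0\le\tau\le\tau_0).\tag{8}$$

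**Step 2: estimation for $t\in I=[\eta/4,\eta/2]$.** Each $\Gamma_t(A)$ is a scalar plus an operator $T$ that is a polynomial in $\mathbf a,\mathbf a^*$ times $(1-t)^{\mathbf N}$. The Fourier transform $\widetilde W_T(\xi)$ is a polynomial times $\exp(-(2-t)|\xi|^2/(4t))$. Moreover $(2-t)/(4t)>\gamma$, because $t<2\eta$.

For self-adjoint $T$ and $e_\phi=(\cos\phi,\sin\phi)$, the function
$$\zeta(y,\phi)=\operatorname{Re}\int_0^\infty u\,\widetilde W_T(-ue_\phi)\,e^{\gamma u^2+iuy}du$$
is therefore bounded, uniformly in $t\in I$. Parseval's identity in polar coordinates gives $O[\zeta]=T$. We obtain a linear map $A\mapsto\zeta_{t,A}$, real for self-adjoint $A$, with $\zeta_{t,1}=1$ and $O[\zeta_{t,A}]=\Gamma_t(A)$.

Apply the $m$th tensor power of this map to $e^{-\tau\widehat H}$. By (3), the result is a real statistic $Z_{t,\tau}$ of one run, with mean $F_\tau(t)$.

To bound its variance, define the unital map $\Gamma'_t(A\otimes A')=O[\zeta_{t,A}\zeta_{t,A'}]$ on $\mathcal A\otimes\mathcal A$. Let $H'=\widehat H\otimes1+1\otimes\widehat H$, viewed as a local Hamiltonian in $(\mathcal A\otimes\mathcal A)^{\otimes m}$. Then $\Gamma_t'^{\otimes m}(H')=2\Gamma_t^{\otimes m}(\widehat H)\ge0$. After decreasing $\tau_0$ if necessary, Lemma 3 gives
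$$\mathbb EZ_{t,\tau}^2=\operatorname{Tr}\big(\rho\,\Gamma_t'^{\otimes m}(e^{-\tau H'})\big)\le e^{Cm\tau^2}.\tag{9}$$

**Step 3: extrapolation in $\tau$.** Let $a=a_0\min\{1,\sqrt{d/m}\}$ with $a_0$ a small constant. Choose $d\le C(m^{1/3}\Lambda^{2/3}+\Lambda)$ so that $da$ is a large multiple of $\Lambda$. We claim that there are $\tau_i\in[0,2a]$ and real $c_i$, with $\sum|c_i|\le C^d$, such that $\sum_ic_ie^{-\tau_iy}$ is within $\varepsilon/3$ of $1_{\{y=0\}}$ on the spectrum of $\widehat H$.

For integer spectrum this is Lemma 2 with $x=0$. In general, take $\tau=a/d$ and the function
$$\frac{T_d(2e^{\tau(g-y)}-1)}{T_d(2e^{\tau g}-1)},$$
where $T_d$ is the Chebyshev polynomial. It is a polynomial of degree $d$ in $e^{-\tau y}$, whose coefficients have absolute sum at most $C^d$. It equals $1$ at $y=0$. For $y\ge g$ its modulus is at most $2(1+2\sqrt{\tau g})^{-d}\le2e^{-\sqrt{gda}}$. This proves the claim.

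Put $F=\sum_ic_iF_{\tau_i}$, and note that $ma^2\le d$. Then $|F(1)-\operatorname{Tr}(\rho P)|\le\varepsilon/3$. By (8), $|F|\le e^{Cd}$ on $\Omega$. By (9), for each $t\in I$ the value $F(t)$ has an unbiased estimator from one run with $L^2$ norm at most $e^{Cd}$.

**Step 4: continuation in $t$.** By the two-constants theorem [20], there is $\vartheta\in(0,1)$, depending only on $\Omega$ and $I$, such that every bounded analytic $G$ on $\Omega$ satisfies $|G(1)|\le\|G\|_I^\vartheta\|G\|_\Omega^{1-\vartheta}$ in supremum norms. For $0<\delta<1$ this gives
$$|G(1)|\le\delta^{-1/\vartheta}\|G\|_I+\delta\|G\|_\Omega.$$
The Hahn–Banach theorem provides a measure $\mu$ on $I$, of total variation at most $\delta^{-1/\vartheta}$, with $|G(1)-\int G\,d\mu|\le\delta\|G\|_\Omega$ for all such $G$. Since $F$ is real on the real axis, we may replace $\mu$ by its real part.

Take $\delta=\varepsilon e^{-Cd}/3$ and average $\int\sum_ic_iZ_{t,\tau_i}\,d\mu(t)$ over the runs. The bias is at most $2\varepsilon/3$, and the standard deviation is at most $n^{-1/2}e^{C(d+\lambda)}$. This proves the first assertion.

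**Step 5: heterodyne data.** Suppose that $U$ acts on phase space by $z\mapsto Sz+z_0$, and recall that $\|S^{-1}\|=\|S\|$. Apply the inverse of this map to a heterodyne sample. Then add independent Gaussian noise to make the total noise covariance equal to $\sigma^2\|S\|^2I$. Finally, project each mode onto an independent uniform direction. The result is a homodyne observation of $U^*\rho U$ with efficiency $1/(1+2\sigma^2\|S\|^2)$, to which the first assertion applies. $\square$

## 6. Proofs of lower bounds

We use Le Cam's two-point bound: if two states give laws of the data at $L^1$ distance at most one, the risk is at least a quarter of the difference between the values of the functional. Displacements preserve the class of Gaussian protocols, so we take $z=0$.

Let $\sigma_l$ be the normalized projection onto the eigenspace $\{\mathbf N=l\}$. Our hypotheses are mixtures of the $\sigma_l$. Fix $0<b'<b<1$, on which the constants may depend. For an integer $d\ge m^{1/3}$, put
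$$a=\min\{1,\sqrt{d/m}\},\qquad\bar K=da\ge1.$$

### 6.1. Construction of the perturbation

For $|u|<1$ let $s=(1+u)/(1-u)$, and define
$$G(u)=\sum_{l\ge0}\Delta_lu^l=(1+as)^{-d}\prod_{i\ge1}\big(1+\bar Ki^{-1/b}s\big)^{-1},\qquad\Delta=\sum_l\Delta_l\sigma_l.$$
The first factor will hide $\Delta$ from the detectors. The infinite product, familiar from the Denjoy–Carleman theorem, controls the tail of the $\Delta_l$.

The $\Delta_l$ are real, and $G$ extends continuously to the closed disc with $G(1)=0$. The point $u=(2h-1)/(2h+1)$ corresponds to $s=2h$, so
$$\theta_0(\Delta)=1,\qquad\theta_h(\Delta)\ge e^{-Ch\bar K}.\tag{10}$$

**Lemma 4.** *We have $|\Delta_l|\le C\bar K^{-1}\exp(-c(l/\bar K)^{b/2})$. In particular, $\Delta$ is of trace class and $\operatorname{Tr}\Delta=0$.*

*Proof.* Write $\bar Ks=-\alpha+iy$. Then $G$ is a product of factors $(1+w\bar Ks)^{-1}$, where $w$ takes the value $1/d$ a total of $d$ times and each value $i^{-1/b}$ once. Thus $w\le1$ and $\sum w\le C$.

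Suppose that $0\le\alpha\le\delta(1+|y|)^b$, with $\delta\le1/6$. Then $2w\alpha/(1+w^2y^2)\le1/2$, and so
$$|1+w\bar Ks|^2\ge1+w^2y^2-2w\alpha\ge(1+w^2y^2)e^{-4w\alpha}.$$
At least $\lfloor|y|^b\rfloor$ of the factors have $w|y|\ge1$. For small $\delta$, the function $G$ is therefore analytic in this region and satisfies $|G|\le e^{C\alpha}2^{-\lfloor|y|^b\rfloor/2}\le Ce^{-c|y|^b}$.

In the variable $s$, Cauchy's formula reads
$$|\Delta_l|=\frac1\pi\Big|\int_{i\mathbb R}G\cdot\Big(\frac{s+1}{s-1}\Big)^l\frac{ds}{s^2-1}\Big|.$$
Move the contour to $\alpha=\delta(1+|y|)^b$. No pole is crossed. On the new contour $|s^2-1|\ge c$, and
$$\Big|\frac{s+1}{s-1}\Big|^2=1-\frac{4\alpha}{\bar K|s-1|^2}\le1-\frac c{\bar K}(1+|y|)^{b-2}.$$
Hence
$$|\Delta_l|\le\frac C{\bar K}\int\exp\Big(-c(1+|y|)^b-c\frac l{\bar K}(1+|y|)^{b-2}\Big)dy.$$
The lemma follows from the inequality $Y^b+LY^{b-2}\ge L^{b/2}$ for $Y,L>0$. $\square$

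### 6.2. Construction of the density matrix $\rho_0$

Let $\Xi>0$ have density $\varphi(y)$ proportional to $\exp(-y^{b'/2})$. Let $\rho_0$ be the mixture of coherent states with uniformly distributed direction and mean photon number $\bar K\Xi$. Then $\rho_0=\sum_lp_l\sigma_l$, where $(p_l)$ is the corresponding Poisson mixture.

Since $\varphi$ decreases, Markov's inequality for the gamma distribution gives
$$p_l\ge\frac1{\bar K}\,\varphi\Big(\frac{2(l+1)}{\bar K}\Big)\int_0^{2(l+1)}\frac{y^le^{-y}}{l!}dy\ge\frac1{2\bar K}\,\varphi\Big(\frac{2(l+1)}{\bar K}\Big).$$
As $b'<b$, Lemma 4 implies $p_l\ge c_1|\Delta_l|$ for a constant $0<c_1\le1$. For $0<\pi_0\le1$, the operators
$$\rho_\pm=(1-\pi_0)\sigma_0+\pi_0(\rho_0\pm c_1\Delta)\tag{11}$$
are thus states, and $\operatorname{Tr}(\rho_\pm\mathbf N)\le C\pi_0\bar K$.

We also need a tail bound. Splitting the mixture according to whether $\bar K\Xi\le l/e^2$ gives
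$$p_l\le e^{-l}+C\exp(-c(l/\bar K)^{b'/2}).\tag{12}$$

### 6.3. Distance between the models

**Lemma 5.** *Let $q=2^{-1/2}$ if $d\le m$, and $q=\eta$ otherwise. Then $\|W_{\mathcal L(\Delta)}\|_1\le Cd^3q^d$.*

*Proof.* This Wigner function is radial. It is integrable because all photon-number moments of $|\Delta|$ are finite. Its $L^1$ norm equals that of the density $\nu$ of its image under $z\mapsto|z|^2$. By (2), (4) and continuity,
$$\hat\nu(\omega)=(1+i\omega)^{-m}G(u),\qquad u=1-\frac{2i\eta\omega}{1+i\omega},\qquad s=\frac{1-\eta}\eta+\frac1{i\eta\omega}.$$
Put $\Psi(\omega)=(1+\omega^2)^{-m/2}|1+as|^{-d}$. We claim that
$$\Psi(\omega)\le\sqrt2\,q^d(1+\omega^2)^{-1/2}.$$
There are three cases.

- If $d>m$, then $a=1$ and $|1+as|\ge1/\eta$.
- If $d\le m$ and $|\omega|\le a$, then $|1+as|\ge\sqrt2$.
- If $d\le m$ and $|\omega|>a$, we use $(1+a^2)^m\ge2^{a^2m}=2^d$ and $1+a^2\le2$.

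Each case gives the claim.

Since $\operatorname{Re}s\ge0$, every factor of $G$ has modulus at most one, and $|\hat\nu|\le\Psi$. The logarithmic derivative of $\hat\nu$ is bounded by $m+C\bar K/\omega^2$. The first two factors of the infinite product have total modulus at most $C\omega^2$. Therefore $|\hat\nu'|\le C(m+\bar K)\Psi\le Cd^3\Psi$. To conclude, use $\|\nu\|_1\le C(\|\hat\nu\|_2+\|\hat\nu'\|_2)$. $\square$

Choose $d=\max\{\lceil C_0\log n\rceil,\lceil m^{1/3}\rceil\}$, with $C_0$ so large that the bound in Lemma 5 is at most $1/(4n)$. Then
$$1\le\bar K\le C(1+K).\tag{13}$$

The average of $\mathcal L(\rho_+)$ and $\mathcal L(\rho_-)$ is a mixture of coherent states, so its Wigner function is a probability density. The Wigner functions $W_\pm$ of the two lossy states therefore satisfy
$$\|W_\pm\|_1\le1+\frac1{4n},\qquad\|W_+-W_-\|_1\le\frac1{2n}.$$
Telescoping gives
$$\|W_+^{\otimes n}-W_-^{\otimes n}\|_1\le\tfrac12\Big(1+\frac1{4n}\Big)^{n-1}\le1.$$
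Markov kernels contract the $L^1$ norm of signed measures, so the same bound holds for the outcome laws of every Gaussian protocol. By (10), for any class containing $\rho_\pm$,
$$R_n^{\rm G}\ge c\,\pi_0\,e^{-Ch\bar K}.\tag{14}$$
If $\log n\le cm$, then $d\le m$, and this argument is also valid for $\eta=1$.

### 6.4. Proofs of the lower bounds in Theorems 1–3 and 5

*Theorems 1 and 2.* Take $b=1/2$ and $b'=1/4$. For Theorem 1, choose $h=0$ and $\pi_0=\min\{1,E/(C\bar K)\}$, so that both states satisfy the energy constraint. For Theorem 2, choose $\pi_0=1$. Both bounds follow from (13) and (14). $\square$

*Theorem 3(b).* Take $r<b'<b<1$. If $\log n\le m^{1/3}$, then $K\le1$ and $\bar K\le C$. By (12), $\operatorname{Tr}(\rho_0\exp(\beta\mathbf N^{r/2}))$ is bounded independently of $m$. Since $M>1$, a small constant $\pi_0$ puts both states (11) in the class. Now (14) bounds the risk below by a positive constant. $\square$

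*Theorem 5(a).* By Theorem 2 with $h=1/2$, a risk at most $\varepsilon<\varepsilon_0$ forces $K\ge c\lambda$. By (1), this is the assertion. $\square$

*Theorem 5(b).* Interferometers commute with $\mathcal L$, so we may take $U=1$.

First mix the target with an orthogonal state, using weights $1/2\pm5\varepsilon$. The copies can then be prepared from $n$ Bernoulli variables, so $n^{\rm all}(\varepsilon)\ge c\varepsilon^{-2}$. This proves the assertion when $\lambda\ge m$.

Suppose now that $\lambda<m$. We use a theorem on the approximate degree of the OR function [6, 11]: for $2^{-L}\le\delta\le1/3$, a polynomial within $\delta$ of $1_{\{l=0\}}$ on $\{0,\dots,L\}$ has degree at least $c\sqrt{L\log(1/\delta)}$. By linear programming duality, for $1\le d\le cL$ there are probability laws $\pi_\pm$ on $\{0,\dots,L\}$ with the same first $d$ moments and
$$\pi_+(0)-\pi_-(0)\ge c\exp(-Cd^2/L).$$
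Take $L=\lfloor c_2\sqrt{md}\rfloor$ and $d=\lfloor c_3m^{1/3}\lambda^{2/3}\rfloor$. We choose $c_2$ small, then $c_3$ small, and then $\varepsilon_0$ small. With these choices $1\le d\le cL$, $L\le m$, and the difference above exceeds $4\varepsilon$.

Draw $l$ from $\pi_\pm$. Leave a uniformly chosen set of $l$ modes empty, and put one photon in each of the others. The resulting states have fidelities $\pi_\pm(0)$ with the target. After loss they are diagonal in the Fock basis, so every joint measurement is a randomization of the photon counts.

As reference law for the counts $(\omega_j)$ of one copy, take independent Bernoulli($\eta$) variables. An empty mode has likelihood ratio $1+\chi_j$, where $\chi_j=1_{\{\omega_j=0\}}/(1-\eta)-1$ has mean zero and variance $\gamma_0=\eta/(1-\eta)$. Given $l$, the likelihood ratio of the counts is
$$\sum_{T\subset\{1,\dots,m\}}\frac{(l)_{|T|}}{(m)_{|T|}}\prod_{j\in T}\chi_j,$$
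where $(l)_s$ denotes the falling factorial.

The terms with $|T|\le d$ have the same average under $\pi_+$ and $\pi_-$. The products are orthogonal, and $0\le(l)_s/(m)_s\le(L/m)^s$. The squared $L^2$ distance between the two averaged likelihood ratios is therefore at most
$$\sum_{s>d}\binom ms\gamma_0^s\Big(\frac Lm\Big)^{2s}\le\sum_{s>d}\Big(\frac{e\gamma_0L^2}{ms}\Big)^s\le4^{-d},$$
provided that $e\gamma_0c_2^2\le1/4$.

For $n\le2^d$ copies, the $L^1$ distance between the laws of the data is thus at most one. Hence $n^{\rm all}(\varepsilon)>2^d$, which completes the proof. $\square$
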